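\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{defi}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Hy}{\mathbb H}
\begin{document}
\title{\bf On Entire Solutions of the Lam\'e Equations\\
in Spaces of Constant Negative Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Darboux--Lam\'e system of hyperbolic space $\Hy^n$ is studied in the large. For every $n\ge2$ and $\varepsilon>0$, a smooth orthogonal coordinate system $\R^n\to\Hy^n$ is constructed whose Lam\'e coefficients satisfy $|H_1^2+\dots+H_n^2-1|<\varepsilon$. The same condition with $\varepsilon=0$ is equivalent to an isometric immersion of $\Hy^n$ in $\R^{2n-1}$, and for $n=2$ it is excluded by Hilbert's theorem. The coefficients are bounded below by $ce^{-2r}$, where $r$ is the distance from a fixed point. It is also shown that no system with bounded coefficients has an exponent smaller than $1$ in place of $2$.
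\end{abstract}

\section{Introduction}

Orthogonal coordinates in spaces of constant curvature are described by an integrable system. Dryuma [1] obtained it for three-dimensional hyperbolic space from the law of transformation of the affine connection. Large families of solutions come from the dressing method of Zakharov [2] and the finite-gap method of Krichever [3], which Berdinsky and Rybnikov [4] adapted to $S^n$ and $\Hy^n$. These methods do not say whether the Lam\'e coefficients stay positive, or whether the coordinates cover the whole space.

Such global questions are central in the theory of isometric immersions. An immersion of $\Hy^n$ in a Euclidean space with flat normal bundle gives orthogonal coordinates $\R^n\to\Hy^n$ with \emph{bounded} Lam\'e coefficients. In the least possible dimension $2n-1$ they satisfy
\begin{equation}
H_1^2+\dots+H_n^2=1. \label{exact}
\end{equation}
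The familiar coordinates of $\Hy^n$ are far from this: horospherical and Fermi coordinates have exponentially growing coefficients. For $n=2$, Hilbert's theorem is proved by showing that (\ref{exact}) cannot hold on the whole plane. In general, Dajczer, Onti and Vlachos [5] showed that bounded coefficients must become exponentially small at some points. I have not found in the literature either an example with bounded coefficients or a proof that none exists.

In this paper such coordinates are constructed in every dimension. They are smooth and exactly orthogonal, they map $\R^n$ onto $\Hy^n$, and they satisfy (\ref{exact}) up to an arbitrarily small uniform error (Theorem 1). Hence no argument that uses only global orthogonal coordinates and the size of $\sum H_i^2$, with any margin of error, can exclude the immersions. The exponential estimate of [5] is also improved (Theorem 2). The existence of the immersions themselves is not decided here.

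Two ideas are borrowed. Oscillating deformations that lengthen one family of curves go back to Nash and Kuiper [6,7] and to Gromov's convex integration [8]. Cutting $\Hy^n$ into horospherical layers and treating one horizontal direction in each layer also occurs in Guimar\~aes' immersion of $\Hy^n$ in $\R^{2n}$ [9]. The additional point here is that a single oscillation along the diagonals of a net, followed by an ordinary differential equation, gives exact orthogonality without loss of smoothness.

\section{The Darboux--Lam\'e system and isometric immersions}

We first collect the formulas needed below. The metric of $\Hy^n$ is taken in the form
$$
g=ds^2+e^{2s}(dt_2^2+\dots+dt_n^2),
$$
so that $w=e^{-s}$ is the height in the half-space model. The distance $r$ from the point $o=(0,0)$ is given by $\cosh r=\cosh s+\frac12e^s|t|^2$. Therefore
\begin{equation}
|s|\le r,\qquad |t|\le\sqrt2\,e^{(r-s)/2}. \label{dist}
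\end{equation}

\begin{defi}
An entire orthogonal system is a $C^\infty$ diffeomorphism $F:\R^n\to\Hy^n$ such that
$$
F^*g=H_1^2dx_1^2+\dots+H_n^2dx_n^2,\qquad H_i>0.
$$
\end{defi}

For the components $(t,w)$ of such a map, the law of transformation of the connection gives, for $i\ne j$,
\begin{equation}
\begin{aligned}
\partial_i\partial_jt&=\frac{\partial_j(wH_i)}{wH_i}\,\partial_it+\frac{\partial_i(wH_j)}{wH_j}\,\partial_jt,\\
\partial_i\partial_jw&=\frac{\partial_jH_i}{H_i}\,\partial_iw+\frac{\partial_iH_j}{H_j}\,\partial_jw+\frac{\partial_iw\,\partial_jw-\partial_it\cdot\partial_jt}{w}.
\end{aligned}\label{dar}
\end{equation}
For $n=3$ this is the system of [1, Section 4], apart from the sign of the term $\partial_iw\,\partial_jw$. The rotation coefficients $\beta_{ij}=\partial_iH_j/H_i$ satisfy the Lam\'e equations
\begin{equation}
\partial_k\beta_{ij}=\beta_{ik}\beta_{kj},\qquad
\partial_i\beta_{ij}+\partial_j\beta_{ji}+\sum_{k\ne i,j}\beta_{ki}\beta_{kj}=H_iH_j, \label{lame}
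\end{equation}
where $i,j,k$ are distinct. We shall construct $F$ directly, and (\ref{dar}), (\ref{lame}) then hold automatically.

The following fact is used only in Section 5. If $\Hy^n$ is isometrically immersed in $\R^{n+p}$ with flat normal bundle, and $N_1,\dots,N_n$ are its principal normals, then there is an entire orthogonal system with
\begin{equation}
H_i=(1+|N_i|^2)^{-1/2}; \label{normals}
\end{equation}
see [5, Lemma 4]. The question whether such immersions exist was considered by Brander [10] and is posed as a problem in [5]. For complete hyperbolic manifolds that are not simply connected, they were excluded by Nikolayevsky [11].

\begin{rem}
By the work of Moore [12] and Aminov [13], $\Hy^n$ admits an isometric immersion in $\R^{2n-1}$ if and only if it has an entire orthogonal system satisfying (\ref{exact}). Moore conjectured that there is none; see also his recent preprint [14]. Nothing below depends on the status of this conjecture.
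\end{rem}

\section{Orthogonal nets in a strip}

Let $S=[a,b]\times\R$ have coordinates $z=(x,y)$. Put
$$
p=\frac{x+y}2,\quad q=\frac{x-y}2,\quad
P=\partial_p=\partial_x+\partial_y,\quad Q=\partial_q=\partial_x-\partial_y.
$$
For any metric $h$ we have $|P|^2-|Q|^2=4h_{xy}$. Thus the net $(x,y)$ is orthogonal exactly when its two diagonals have equal length. The square of that length is then $h_{xx}+h_{yy}$.

Assume that $h$ is a smooth Riemannian metric on $S$ with
\begin{equation}
h_{xy}=\sigma^2,\qquad A\le|P|\le B. \label{hyp}
\end{equation}
Here $A,B$ are positive constants, and $\sigma$ is a smooth function that vanishes for $x\notin(a+d,b-d)$, for some $d>0$. Fix $0<\delta<1$. We shall lengthen $Q$ until it matches $P$, in three steps.

\medskip
{\bf 1. A loop with mean value $Q$.}
Identify each tangent plane with $\mathbb C$ by the similarity that sends $P$ to $1$ and $Q$ to a number $\zeta=\zeta_1+i\zeta_2$ with $\zeta_2>0$. Then $1-|\zeta|^2=4\sigma^2/|P|^2$, so $|\zeta_1|<1$. Define smooth functions $m_1,m_2,\alpha$ on $S$ by
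$$
m_1=\frac{\zeta_2}{1+\zeta_1},\qquad m_2=\frac{1-\zeta_1}{1+\zeta_1},\qquad
\sinh\frac\alpha2=\frac{\sqrt8\,\sigma}{\zeta_2|P|}.
$$
They satisfy
$$
\frac{m_2}{m_1^2}=1+\frac{1-|\zeta|^2}{\zeta_2^2}=\frac{3+\cosh\alpha}4.
$$
Over a period in $\tau$, the function $(\cosh\alpha+\sinh\alpha\cos\tau)^{-1}$ has mean $1$, and its square has mean $\cosh\alpha$. Hence
$$
\xi(z,\tau)=\frac{m_1}2\left(1+\frac1{\cosh\alpha+\sinh\alpha\cos\tau}\right)
$$
has mean $m_1$, and $\xi^2$ has mean $m_2$. Put
$$
\gamma=\frac{1-\xi^2+2i\xi}{1+\xi^2},\qquad
\vartheta=\int_0^\tau\frac{1+\xi^2}{1+m_2}\,d\tau.
$$
As a function of $(z,\vartheta)$, the vector $\gamma$ is smooth and $2\pi$-periodic in $\vartheta$. It has the same length as $P$. Its mean in $\vartheta$ is
$$
\frac{1-m_2+2im_1}{1+m_2}=\zeta,
$$
that is, the vector $Q$. Where $\sigma=0$ the loop is constant, so $\gamma\equiv Q$ there.

The loop stays transverse to $P$ in a quantitative way. Since $e^{|\alpha|}\le2\cosh\alpha$, we have $m_1/2\le\xi\le4m_2/m_1$. It follows that
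$$
\xi+\xi^{-1}\le\frac{4(1+m_2)}{m_1}=\frac8{\zeta_2},
$$
and therefore
\begin{equation}
dq(\gamma)=\frac{{\rm Im}\,\gamma}{\zeta_2}=\frac2{\zeta_2(\xi+\xi^{-1})}\ge\frac14. \label{trans}
\end{equation}

\medskip
{\bf 2. The oscillation.}
Regard $\gamma$ as a vector of $\R^2$ and put
$$
\Gamma(z,\vartheta)=\int_0^\vartheta\bigl(\gamma(z,\vartheta')-Q\bigr)\,d\vartheta'.
$$
This function is periodic in $\vartheta$ and vanishes where $\sigma=0$. For a smooth positive function $\omega(q)$, still to be chosen, define
$$
\psi(q)=\int_0^q\frac{dq'}{\omega(q')},\qquad
\Phi(z)=z+\omega(q)\,\Gamma(z,\psi(q)).
$$
Then
\begin{equation}
\partial_p\Phi=P+\omega\,\Gamma_p,\qquad
\partial_q\Phi=\gamma+\omega\,\Gamma_q+\omega'\,\Gamma, \label{der}
\end{equation}
where $\Gamma_p,\Gamma_q$ are derivatives at fixed $\vartheta$. Let $\hat h=\Phi^*h$, and consider the quantities
$$
J=\det D\Phi,\qquad \Lambda=\frac{|P|_{\hat h}}{|P|_h},\qquad
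E=-\frac{\hat h_{xy}}{\hat h_{xx}}.
$$
By (\ref{der}), each is obtained by substituting $\vartheta=\psi(q)$, $\omega(q)$ and $\omega'(q)$ into a fixed function of $(z,\vartheta,\omega,\omega')$. These functions are periodic in $\vartheta$ and smooth near $\omega=\omega'=0$. At $\omega=\omega'=0$ we have
$$
J=dq(\gamma)\ge\tfrac14,\qquad\Lambda=1,\qquad E=0,
$$
because there $4\hat h_{xy}=|P|^2-|\gamma|^2=0$ and $4\hat h_{xx}=|P+\gamma|^2>0$.

The field $P$ annihilates $\psi(q)$, $\omega(q)$ and $\omega'(q)$. So $PE$ is also a function of this kind, and it too vanishes at $\omega=\omega'=0$.

Each set $S\cap\{k\le q\le k+1\}$, $k\in\mathbb Z$, is compact. Hence there are numbers $\mu_k>0$ such that the bound $\omega+|\omega'|\le\mu_k$ implies, on this set,
\begin{equation}
|\Phi(z)-z|<d,\quad J\ge\frac15,\quad|\ln\Lambda|\le\frac\delta2,\quad
|E|+|PE|\le\frac\delta{20}e^{-|y|}. \label{small}
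\end{equation}
All these bounds are met by $\omega(q)=\sum_kc_k\chi_0(q-k)$ with sufficiently small $c_k>0$. Here $\chi_0$ is smooth, positive on $(-1,1)$ and zero elsewhere.

Extend $\Phi$ by the identity outside $S$. It becomes a local diffeomorphism of $\R^2$ with bounded displacement. It is therefore proper, hence a covering, hence a diffeomorphism. It fixes the complement of $S$ pointwise, so it maps $S$ onto itself.

\medskip
{\bf 3. Exact orthogonality.}
The field $Y=\partial_y+E\,\partial_x$ is $\hat h$-orthogonal to $\partial_x$. Let $X(x,y)$ be the solution of
$$
X_y=E(X,y),\qquad X(x,0)=x.
$$
Since $E=0$ for $x\notin(a+d,b-d)$, the solution exists for all $y$. The map $\Psi(x,y)=(X(x,y),y)$ is a diffeomorphism of $S$, equal to the identity for $x\notin(a+d,b-d)$. It sends $\partial_x$ to $X_x\partial_x$ and $\partial_y$ to $Y$. Thus for $\Theta=\Phi\circ\Psi$ we get
$$
\Theta^*h=H^2dx^2+K^2dy^2,\qquad H=X_x\,|\partial_x|_{\hat h},\quad K=|Y|_{\hat h}.
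$$
Here and below, $\hat h$, $E$ and the derivatives of $E$ are evaluated at $\Psi(x,y)$. The orthogonal decomposition $P=(1-E)\partial_x+Y$ gives
\begin{equation}
|P|_{\hat h}^2=u^2H^2+K^2,\qquad u=\frac{1-E}{X_x}. \label{pyth}
\end{equation}

We have no bound on $E_x$ or $E_y$ separately, but only their sum enters the equation for $u$:
$$
\frac{\partial\ln u}{\partial y}=-\frac{E_y+EE_x}{1-E}-E_x=-\frac{PE}{1-E}.
$$
At $y=0$ we have $u=1-E$. So (\ref{small}) gives
$$
|\ln u|\le\frac\delta{10}+\frac\delta{10}\int_0^\infty e^{-y}dy=\frac\delta5.
$$
In particular $X_x=(1-E)/u>1/2$. Combining this with (\ref{hyp}), (\ref{small}) and (\ref{pyth}), we have proved the following.

\begin{prop}
Let $h$ satisfy (\ref{hyp}) and let $0<\delta<1$. There is a smooth diffeomorphism $\Theta$ of $S$, equal to the identity for $x\notin(a+d,b-d)$, such that $\Theta^*h=H^2dx^2+K^2dy^2$ and
$$
e^{-\delta}A\le\sqrt{H^2+K^2}\le e^\delta B,\qquad\det D\Theta\ge\frac1{10}.
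$$
\end{prop}

\section{On entire orthogonal coordinates of hyperbolic space}

As $s$ increases, horizontal lengths grow like $e^s$. To keep the Lam\'e coefficients bounded, the $x_1$-lines must be drawn together. We first do this by a map that is not orthogonal. Its $x_1$-lines drift horizontally at almost unit speed, and small differences of speed bring them closer. Proposition 1 then restores orthogonality.

Fix $0<\delta<1/4$. Below, $c$ and $C$ denote positive constants that depend only on $n$ and $\delta$.

\medskip
{\bf 1. The horizontal profile.}
For $R>0$ put
$$
\varphi(R,y)=\frac y{(R^2+y^2)^{1/4}},\qquad
T(R,y)=\frac{\sqrt R}\delta+\varphi(R,y).
$$
For each $R$, the map $y\mapsto T(R,y)$ is a diffeomorphism of $\R$. Differentiation gives
$$
\tfrac12(R^2+y^2)^{-1/4}\le\varphi_y\le R^{-1/2},\qquad
|\varphi_R|\le\tfrac14R^{-1/2}.
$$
Considering the cases $|y|\le R$ and $|y|\ge R$, we also find $(R^2+y^2)^{1/4}\le2(\sqrt R+|\varphi|)$. Consequently
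\begin{equation}
\frac c{\sqrt R+|T|}\le T_y\le\frac1{\sqrt R},\qquad
T_R=\frac{1+\nu}{2\delta\sqrt R}\quad\mbox{with }|\nu|\le\frac\delta2. \label{prof}
\end{equation}

\medskip
{\bf 2. The layers.}
For $k=0,1,2,\dots$ divide $[k,k+1]$ into $n-1$ equal intervals $I_{k,2},\dots,I_{k,n}$. Let $\chi_{k,j}$ be translates of one smooth function, with $\chi_{k,j}$ supported in the interior of $I_{k,j}$ and $\int\chi_{k,j}^2\,ds=1$. For $j=2,\dots,n$ define $R_j(s)$ by
$$
R_j=\frac{e^2}{\delta^2}\quad(s\le0),\qquad
R_j'=\frac{e^2-1}{\delta^2}\sum_{k\ge0}e^{2k+2}\chi_{k,j}^2.
$$
On each $I_{k,j}$ only $R_j$ varies, and it rises from $\delta^{-2}e^{2k+2}$ to $\delta^{-2}e^{2k+4}$. With $s_+=\max(s,0)$ we have
\begin{equation}
\delta^{-1}e^s\le\sqrt{R_j}\le Ce^{s_+}. \label{Rb}
\end{equation}
Put
$$
b_j=\frac{\sqrt{R_j}}\delta,\qquad
\ell(s)=\Bigl(1+e^{2s}\sum_jb_j'(s)^2\Bigr)^{1/2},\qquad
x_1=\int_0^s\ell(s')\,ds'.
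$$
Thus $x_1$ is arclength along the curve $s\mapsto(s,b_2(s),\dots,b_n(s))$. Since $|b_j'|\le Ce^{s_+}$ and $b_j'=0$ for $s\le0$,
\begin{equation}
1\le\ell\le Ce^{2s_+}. \label{ell}
\end{equation}
So $s$ is a smooth function of $x_1\in\R$, and the formulas
$$
s=s(x_1),\qquad t_j=T\bigl(R_j(s),x_j\bigr),\quad j=2,\dots,n,
$$
define a diffeomorphism $f:\R^n\to\Hy^n$.

Write $G_j=e^sT_y(R_j(s),x_j)$ for the length of $\partial_jf$. By (\ref{prof}) and (\ref{Rb}),
\begin{equation}
\frac{c\,e^s}{e^{s_+}+|t|}\le G_j\le\delta. \label{G}
\end{equation}
For $s\le0$ we have $\ell=1$, and (\ref{dist}) gives
$$
\frac\ell{G_j}\le Ce^{-s}(1+|t|)\le Ce^{2r}.
$$
For $s\ge0$, (\ref{dist}) and (\ref{ell}) give
$$
\frac\ell{G_j}\le Ce^s(e^s+|t|)\le Ce^{2r}.
$$
Hence everywhere, with $r$ evaluated at the image point,
\begin{equation}
G_j\ge G_j/\ell\ge ce^{-2r}. \label{low}
\end{equation}

\medskip
{\bf 3. The correction.}
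For $x_1\le0$ the metric $f^*g=dx_1^2+\sum_jG_j^2dx_j^2$ is already diagonal. In the layer $s\in I_{k,j}$ the functions $R_l$, $l\ne j$, are constant. With $(x,y)=(x_1,x_j)$ we therefore have
\begin{equation}
f^*g=h+\sum_{l\ne1,j}G_l^2\,dx_l^2,\qquad h=ds^2+e^{2s}dt_j^2. \label{split}
\end{equation}
The metric $h$ depends only on $(x,y)$, and these variables range over a strip. Its components are
$$
h_{xx}=\frac{1+e^{2s}(b_j')^2(1+\nu)^2}{1+e^{2s}(b_j')^2},\qquad
h_{yy}=G_j^2,\qquad
h_{xy}=\frac{e^{2s}T_yT_RR_j'}\ell,
$$
and $\sqrt{\det h}=G_j/\ell$.

The coefficient $h_{xy}$ equals $\chi_{k,j}^2$ times a smooth positive function. It is thus the square of a smooth function that vanishes for $x$ near both edges of the strip. Moreover $|\sqrt{h_{xx}}-1|\le\delta/2$ and $\sqrt{h_{yy}}\le\delta$. So (\ref{hyp}) holds with $A=1-2\delta$ and $B=1+2\delta$.

Apply the diffeomorphism of Proposition 1 to the variables $(x_1,x_j)$ of this layer, leaving the other variables unchanged. These maps are the identity near the boundaries of the layers. Together with the identity on $x_1\le0$, they form a smooth diffeomorphism $\Theta$ of $\R^n$. Put $F=f\circ\Theta$.

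Since $\Theta$ does not move $x_l$ for $l\ne1,j$, formula (\ref{split}) shows that $F^*g$ is diagonal. In the layer its coefficients satisfy $H_l=G_l\circ\Theta$ for $l\ne1,j$, and
$$
e^{-\delta}(1-2\delta)\le\sqrt{H_1^2+H_j^2}\le e^\delta(1+2\delta),\qquad
H_1H_j\ge\frac1{10}\,\frac{G_j}\ell\circ\Theta.
$$
By (\ref{G}), on all of $\R^n$,
$$
e^{-2\delta}(1-2\delta)^2\le\sum_iH_i^2\le e^{2\delta}(1+2\delta)^2+n\delta^2.
$$
Finally $H_1,H_j<2$, so (\ref{low}) bounds every coefficient from below by $ce^{-2r}$. Taking $\delta$ small, we arrive at the main result.

\begin{theo}
For every $n\ge2$ and $\varepsilon>0$ there are an entire orthogonal system $F:\R^n\to\Hy^n$ and a constant $c>0$ such that, for all $x\in\R^n$,
$$
\bigl|H_1^2+\dots+H_n^2-1\bigr|<\varepsilon,\qquad
H_i(x)\ge c\,e^{-2\,{\rm dist}(o,F(x))}\quad(i=1,\dots,n).
$$
In particular, (\ref{dar}) and (\ref{lame}) have smooth solutions on all of $\R^n$ with bounded positive Lam\'e coefficients, for which $(t,w)$ is a diffeomorphism onto the half-space.
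\end{theo}

\begin{rem}
For $n=2$ the value $\varepsilon=0$ is impossible. The diagonals would form a Chebyshev net on $\Hy^2$, and by the formula of Hazzidakis every parallelogram of this net would have area less than $2\pi$. Theorem 1 shows that an arbitrarily small uniform error removes this obstruction. For existence theorems on exact nets, under bounds on the total curvature, see [15].
\end{rem}

\begin{rem}
Dividing $g$ by $\sum H_i^2$ gives an exact statement. For every $n\ge2$ there are complete metrics $e^{2\phi}g$, with $\sup|\phi|$ arbitrarily small, that have global orthogonal coordinates satisfying (\ref{exact}). In these metrics all the commuting fields $\pm\partial_1\pm\dots\pm\partial_n$ have unit length. This is the structure that Moore [12] derived from an immersion.
\end{rem}

\section{On the decay of the Lam\'e coefficients}

Let $F$ be any entire orthogonal system with $H_i\le1$. After a translation of $\R^n$ we may assume that $F(0)=o$. Let $m(\rho)$ be the least value of $H_1,\dots,H_n$ on the geodesic sphere of radius $\rho$ about $o$, and put
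$$
L=\int_0^r\frac{d\rho}{m(\rho)}.
$$
The preimage of a unit speed ray from $o$ has Euclidean speed at most $1/m(\rho)$. Hence the open geodesic ball $B_r$ lies in $F(D)$, where $D\subset\R^n$ is the open ball of radius $L$ about $0$.

The hypersurface $F(\partial D)$ is then disjoint from $B_r$, and every ray from $o$ meets it. The map $F$ does not increase lengths. Outside $B_r$, neither does the radial projection onto $\partial B_r$. Their composition maps $\partial D$ onto $\partial B_r$ without increasing area, so $L^{n-1}\ge\sinh^{n-1}r$. This proves the following.

\begin{theo}
Every entire orthogonal system with $H_i\le1$ satisfies
$$
\int_0^r\frac{d\rho}{m(\rho)}\ge\sinh r\qquad\mbox{for all }r>0.
$$
In particular, bounded Lam\'e coefficients can satisfy $H_i\ge ce^{-\lambda r}$ only if $\lambda\ge1$.
\end{theo}

The last assertion follows after a constant rescaling of the coordinates. By (\ref{normals}), the theorem also applies to immersions.

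\begin{cor}
Let $\Hy^n$ be isometrically immersed in $\R^{n+p}$ with flat normal bundle. Let $\kappa(\rho)$ be the greatest length of a principal normal on the sphere of radius $\rho$ about $o$. Then
$$
\int_0^r\sqrt{1+\kappa(\rho)^2}\,d\rho\ge\sinh r.
$$
Consequently
$$
\max_{\rho\le r}\kappa(\rho)\ge\frac{\sinh r}r-1,\qquad
\limsup_{r\to\infty}\frac{\kappa(r)}{\sinh r}\ge1.
$$
\end{cor}

\begin{rem}
The comparison of volumes in [5] gives growth of the second fundamental form with any exponent below $(n-1)/n$. Corollary 1 gives any exponent below $1$, in every dimension. By Theorem 1, arguments based only on (\ref{normals}) and the existence of the coordinates cannot give an exponent above $2$. I do not know where the optimal exponent for entire orthogonal systems lies in $[1,2]$.
\end{rem}

\section{References}
\begin{itemize}
\item[1] Dryuma V.S.: On the law of transformation of affine connection and its integration. Part 1. Generalization of the Lame equations, arXiv preprint, March 1998.
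\item[2] Zakharov V.E.: Description of the $n$-orthogonal curvilinear coordinate systems and Hamiltonian integrable systems of hydrodynamic type, I, Duke Math. J., 1998, v. 94, p. 103--139.
\item[3] Krichever I.M.: Algebraic-geometric $n$-orthogonal curvilinear coordinate systems and solutions of the associativity equations, Funct. Anal. Appl., 1997, v. 31, p. 25--39.
\item[4] Berdinsky D., Rybnikov I.: On orthogonal curvilinear coordinate systems in constant curvature spaces, Siberian Math. J., 2011, v. 52; arXiv:2411.06413.
\item[5] Dajczer M., Onti C.-R., Vlachos Th.: Isometric immersions with flat normal bundle between space forms, arXiv:2008.03929.
\item[6] Nash J.: $C^1$ isometric imbeddings, Ann. of Math., 1954, v. 60, p. 383--396.
\item[7] Kuiper N.H.: On $C^1$-isometric imbeddings. I, Indag. Math., 1955, p. 545--556.
\item[8] Gromov M.: Partial Differential Relations, Springer, 1986.
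\item[9] Guimar\~aes F.: A proper real analytic isometric embedding of $\Hy^2$ into $\R^4$ and smooth isometric immersions of $\Hy^n$ into $\R^{2n}$, arXiv:2612.45043.
\item[10] Brander D.: Results related to generalizations of Hilbert's non-immersibility theorem for the hyperbolic plane, arXiv:0710.0507.
\item[11] Nikolayevsky Yu.: Non-immersion theorem for a class of hyperbolic manifolds, Differential Geom. Appl., 1998, v. 9, p. 239--242.
\item[12] Moore J.D.: Isometric immersions of space forms in space forms, Pacific J. Math., 1972, v. 40, p. 157--166.
\item[13] Aminov Yu.A.: On the immersion of domains of $n$-dimensional Lobachevskii space in $(2n-1)$-dimensional Euclidean space, Dokl. Akad. Nauk SSSR, 1977, v. 236, p. 521--524.
\item[14] Moore J.D.: Submanifolds of constant negative curvature: A generalization of Hilbert's theorem, arXiv:2512.00973.
\item[15] Burago Yu., Ivanov S., Malev S.: Remarks on Chebyshev coordinates, arXiv:math/0506580.
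\end{itemize}

\end{document}
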